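\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\tg}{\widetilde{\g}}
\newcommand{\cg}{\check{\g}}
\newcommand{\cD}{\check{D}}
\newcommand{\cu}{\lie{cu}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Span}[1]{\operatorname{Span}\left\{#1\right\}}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Der}{Der}
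\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Sasaki-Einstein solvmanifolds via the Koszul form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Conti, Rossi and Segnan Dalmasso: a nonzero pseudo-K\"ahler nilpotent Lie algebra is the K\"ahler reduction of a $\lie z$-standard Sasaki-Einstein Lie algebra exactly when its $\cu(p,q)$-Nikolayevsky derivation is nonzero, and the extension is then unique up to equivalence.

The Einstein condition is reduced to the closedness of a single one-form. Uniqueness follows from an expression for the metric in which the derivation does not appear.

As a by-product, we find that there are exactly three equivalence classes in dimension $7$.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: 53C25; 53C30, 53C50, 22E25}
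\renewcommand{\thefootnote}{\arabic{footnote}}

\section*{Introduction}

Riemannian Einstein solvmanifolds are governed by their nilradical: up to isometry, they are orthogonal extensions of a nilpotent Lie algebra by symmetric derivations (\cite{Heber,Lauret}). Indefinite metrics leave room for other constructions, and Sasaki geometry requires them, since a Sasaki Lie algebra is never an extension of this type (\cite{CRS1}).

This led Conti, Rossi and Segnan Dalmasso to introduce $\lie z$-standard Sasaki Lie algebras in~\cite{CRS1}. Such a Lie algebra $\tg$ determines a pseudo-K\"ahler nilpotent Lie algebra $\cg$ with $\dim\cg=\dim\tg-3$, its K\"ahler reduction, together with a derivation $\cD$ of $\cg$. The main theorem of~\cite{CRS2}, Theorem~4.1 there, identifies the reductions of the Einstein ones as those with nonzero $\cu(p,q)$-Nikolayevsky derivation, and states that $\cg$ determines $\tg$ up to equivalence. The construction has since been used to produce further Einstein metrics (see e.g.~\cite{CG}).

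The proof in~\cite{CRS2}, which is the only one we know of, has three stages. It starts from the structure theory of~\cite{CRS1}, obtained by writing the Sasaki condition in terms of the Levi-Civita connection. It then computes the Ricci tensor, first on a central extension of $\cg$ and then on a semidirect product. Finally, it compares two choices of $\cD$ through a chain of commuting derivations, applying at each step an isometry criterion that goes back to~\cite{AW}. The chain is built from the structure of the radical of an algebraic Lie algebra, Jordan decompositions and a conjugacy theorem.

\smallskip
In this paper we replace each stage with a direct argument.
\begin{itemize}
\item The structure of $\tg$ comes from one substitution in the normality identity (Lemma~\ref{lemma:structure}).
\item The Einstein condition is read off from Koszul's primitive of the Ricci form (\cite{Koszul}). Only one component of this one-form matters, and it is a trace (Proposition~\ref{prop:einstein}).
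\item Uniqueness is proved by writing the metric on the Lie group, where $\cD$ drops out (Proposition~\ref{prop:model}). No commutation hypothesis is involved, so algebraic groups are not needed.
\end{itemize}
The theorem follows (Theorem~\ref{thm:main}). The proof relies on no result of~\cite{CRS1,CRS2}; the only curvature identities it quotes are the textbook formulae~\eqref{eqn:transverse} and~\eqref{eqn:kahler}, valid on all Sasaki and all K\"ahler manifolds respectively.

The statements of Lemma~\ref{lemma:structure} and Propositions~\ref{prop:einstein} and~\ref{prop:construct} are due to~\cite{CRS1,CRS2}, and three ideas in the proofs are borrowed. The way nilpotency makes traces vanish is the argument given in \cite[Lemma~1.7]{CRS2} for a result of~\cite{FPS}. Warped product expressions for two quotients of our metric appear in \cite[Remarks~2.11 and~3.7]{CRS2}, in connection with an ansatz of~\cite{BB}, though they are not applied to uniqueness there. Conjugating the eigenvalues of a derivation, as we do in Theorem~\ref{thm:main}, is a device from the proof of Cartan's criterion.

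The explicit metric also shows that the extension only depends on the pseudo-K\"ahler manifold underlying the reduction, regardless of its group law (Corollary~\ref{cor:manifold}). We use this to recover and sharpen the classification of~\cite{CRS2} in dimension $\leq7$ (Corollary~\ref{cor:seven}).

\section{Preliminaries: the Koszul form of a Sasaki Lie algebra}

In this section we fix conventions and express the Einstein condition in terms of the Lie bracket. Metrics have arbitrary signature, tensors on a Lie algebra are identified with left-invariant tensors on the simply connected group, and $d\alpha(X,Y)=-\alpha([X,Y])$ for one-forms. The symmetric part of an endomorphism $f$ is $f^s=\frac12(f+f^*)$.

A \emph{pseudo-K\"ahler} structure consists of a metric $g$ and an orthogonal, integrable complex structure $J$ such that $\omega=g(\cdot,J\cdot)$ is closed; then $\nabla J=0$.

An \emph{almost contact metric structure} $(\phi,\xi,\eta,\widetilde g)$ on a Lie algebra $\tg$ of dimension $2m+1\geq3$ consists of a metric $\widetilde g$, a vector $\xi$ with $\widetilde g(\xi,\xi)=1$, the one-form $\eta=\xi^\flat$ and a skew-symmetric endomorphism $\phi$ with $\phi\xi=0$ and $\phi^2=-\id+\eta\otimes\xi$. Set $\Phi=\widetilde g(\cdot,\phi\cdot)$. The structure is \emph{Sasaki} if $d\eta=2\Phi$ and the normality condition $N_\phi+d\eta\otimes\xi=0$ holds. Expanding the Nijenhuis tensor $N_\phi$, normality reads
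\begin{equation}\label{eqn:normal}
[\phi X,\phi Y]-[X,Y]=\phi[\phi X,Y]+\phi[X,\phi Y].
\end{equation}
Let $T\subset\tg^\C$ be the $i$-eigenspace of $\phi$. Evaluating on eigenvectors shows that~\eqref{eqn:normal} is equivalent to
\begin{equation}\label{eqn:T}
[T,T]\subset T,\qquad [\xi,T]\subset T.
\end{equation}
Two Sasaki Lie algebras are \emph{equivalent} if some diffeomorphism between their simply connected groups preserves $(\phi,\xi,\eta,\widetilde g)$. It is enough to preserve $\widetilde g$ and $\eta$, because these determine $\xi$ and $\phi$.

If $\tg$ is Sasaki and $\xi$ is central, then $\phi$ and $\widetilde g$ induce a pseudo-K\"ahler structure on $\lie k=\tg/\Span{\xi}\cong\xi^\perp$, whose K\"ahler form pulls back to $\Phi$. The Ricci tensors are related by
\begin{equation}\label{eqn:transverse}
\ric(\xi,\cdot)=2m\eta,\qquad \ric=\ric_{\lie k}-2\widetilde g\ \text{ on }\xi^\perp,
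\end{equation}
see \cite[Theorem~7.3.12]{BG} and~\cite{Takahashi}. In addition, with $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, every pseudo-K\"ahler metric satisfies
\begin{equation}\label{eqn:kahler}
\ric(X,JY)=-\tfrac12\Tr\bigl(JR(X,Y)\bigr),
\end{equation}
see \cite[Chapter~2]{Besse}. Both formulae are tensorial identities whose proofs do not involve the signature.

The following is Koszul's formula (\cite{Koszul}) in Sasaki language; we include its proof.

\begin{lemma}\label{lemma:koszul}
A Sasaki Lie algebra of dimension $2m+1$ with $\xi$ central is Einstein if and only if $d\psi=(m+1)d\eta$, where
\[\psi(X)=\tfrac12\Tr\bigl(\ad(\phi X)-\phi\circ\ad X\bigr).\]
\end{lemma}
\begin{proof}
As $\xi$ is central, $\psi$ descends to $\lie k$, where it is given by the same formula with $J$ in place of $\phi$. On $\lie k$, each $\nabla_X$ is a skew-symmetric endomorphism commuting with $J$. Since $\nabla$ is torsion-free,
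\[J\nabla_XY=J[X,Y]+\nabla_YJX=J[X,Y]+\nabla_{JX}Y-[JX,Y];\]
taking the trace in $Y$ gives $\Tr(J\nabla_X)=-2\psi(X)$. Moreover $J[\nabla_X,\nabla_Y]=[\nabla_X,J\nabla_Y]$ is traceless, so~\eqref{eqn:kahler} becomes
\[\ric_{\lie k}(X,JY)=\tfrac12\Tr(J\nabla_{[X,Y]})=d\psi(X,Y).\]
By~\eqref{eqn:transverse}, $\widetilde g$ is Einstein if and only if $\ric_{\lie k}=(2m+2)\widetilde g$ on $\xi^\perp$, i.e.\ $d\psi=(2m+2)\Phi$.
\end{proof}

\section{$\lie z$-standard Lie algebras and their K\"ahler reduction}

In this section we derive the structure equations of a $\lie z$-standard Lie algebra from the definition.

\begin{definition}[\cite{CRS1}]
A Sasaki Lie algebra is \emph{$\lie z$-standard} if it is given with an orthogonal decomposition $\tg=\g\rtimes\Span{e_0}$ such that $\g$ is a nilpotent ideal and $b=-\phi e_0$ lies in the center of $\g$.
\end{definition}

We normalize $e_0$ so that $\tau=\widetilde g(e_0,e_0)=\pm1$, and write $D=\ad e_0$ and $V=\Span{e_0,b,\xi}^\perp$.

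\begin{lemma}\label{lemma:structure}
In a $\lie z$-standard Sasaki Lie algebra, $e_0,b,\xi$ are orthogonal, $\phi b=e_0$, $\widetilde g(b,b)=\tau$ and $\g=V\oplus\Span{b,\xi}$. The vector $\xi$ is central in $\tg$, the maps $D$ and $\phi$ preserve $V$ and commute on it, and $Db=hb-2\tau\xi$ for some $h\in\R$.
\end{lemma}
\begin{proof}
For $x\in\g$ we have $2\widetilde g(x,\phi b)=d\eta(x,b)=0$. Since $\phi b=e_0-\eta(e_0)\xi$, this means that $\eta(e_0)\xi$ is orthogonal to $\g$. But $\xi$ is not orthogonal to $\g$, for otherwise $\ker\eta=\g$ would be a subalgebra, contradicting $d\eta=2\Phi$. So $\eta(e_0)=0$, which gives the first sentence of the statement and $\phi V=V$.

Substituting $X=b$ and $Y=x\in V\oplus\Span{\xi}$ in~\eqref{eqn:normal}, we obtain
\[D\phi x=\phi Dx.\]
Hence $DV=D\phi V=\phi DV\subset\g\cap\phi\g=V$. Also $\phi D\xi=0$ and $\eta(D\xi)=-2\Phi(e_0,\xi)=0$, so $D\xi=0$.

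Derivations preserve the center, so $Db$ is central in $\g$. Therefore $d\eta(Db,V)=0$, i.e.\ $Db\in\Span{b,\xi}$. As $\eta(Db)=-2\Phi(e_0,b)=-2\tau$, we can write $Db=hb-2\tau\xi$. In particular, $\xi$ is central in $\g$ as well.
\end{proof}

The \emph{K\"ahler reduction} of $\tg$ is the nilpotent Lie algebra $\cg=\g/\Span{b,\xi}$, identified with $V$ and endowed with $\check g=\widetilde g|_V$ and $J=\phi|_V$. It is pseudo-K\"ahler: the $V$-component of~\eqref{eqn:normal} says that $J$ is integrable, and $2\omega$ pulls back to the closed form $d\eta|_\g$. The map $\cD=D|_V$ is a derivation of $\cg$ commuting with $J$.

Let $e^0,\beta,\eta$ be the one-forms that vanish on $V$ and are dual to $e_0,b,\xi$, and extend forms on $V$ by zero on $V^\perp$. Then
\begin{equation}\label{eqn:structure}
d\eta=2\omega+2\tau\,e^0\wedge\beta,\qquad
d\beta=-2\tau\,\omega(\cD^s\cdot,\cdot)-h\,e^0\wedge\beta.
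\end{equation}
The first equation is $d\eta=2\Phi$. For the second, take $x,y\in V$ and apply $\eta$ to $D[x,y]=[Dx,y]+[x,Dy]$. Since $\eta\circ D=-2\tau\beta$, we get
\[2\tau\,d\beta(x,y)=-2\omega(\cD x,y)-2\omega(x,\cD y)=-4\omega(\cD^sx,y).\]
The other components of $d\beta$ are given by Lemma~\ref{lemma:structure}.

\section{Sasaki-Einstein extensions}

In this section we impose the Einstein condition, construct its solutions and describe them on the group. We write $\dim\cg=2n$.

\begin{proposition}\label{prop:einstein}
A $\lie z$-standard Sasaki Lie algebra is Einstein if and only if
\[\tau=-1,\qquad h=\pm2,\qquad \cD^s=\tfrac h2\id.\]
\end{proposition}
\begin{proof}
Let $Z\in T\cap V^\C$. Since $Z$ lies in a nilpotent ideal, $\ad Z$ is nilpotent. By~\eqref{eqn:T}, it preserves the flag $0\subset T\subset T\oplus\C\xi\subset\tg^\C$, on whose successive quotients $\phi$ acts by scalars. Thus $\phi\circ\ad Z$ and $\ad(\phi Z)=i\ad Z$ are traceless, and $\psi(Z)=0$. Taking real parts, $\psi$ vanishes on $V$; it also vanishes on $\xi$.

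Next, $\ad(\phi b)=D$ has trace $\Tr\cD+h$, whereas $\phi\circ\ad b$ is zero on $\g$ and maps $e_0$ to $-he_0$. Hence
\[\psi=c\beta+\psi(e_0)e^0,\qquad c=\tfrac12\Tr\cD+h.\]
As $e^0$ is closed, Lemma~\ref{lemma:koszul} shows that the metric is Einstein if and only if $c\,d\beta=(n+2)d\eta$. By~\eqref{eqn:structure}, this means
\[c\cD^s=-\tau(n+2)\id,\qquad ch=-2\tau(n+2).\]
These equations force $\cD^s=\frac h2\id$. Conversely, if $\cD^s=\frac h2\id$, then $c=\frac h2(n+2)$ and they reduce to $h^2=-4\tau$.
\end{proof}

Call a derivation $\cD$ of a pseudo-K\"ahler Lie algebra \emph{admissible} if $[\cD,J]=0$ and $\cD^s=\id$. Given such a derivation, let $\tg_{\cD}$ be the vector space $\cg\oplus\Span{b,\xi,e_0}$ with
\begin{equation}\label{eqn:extension}
\begin{gathered}
{[x,y]}=[x,y]_{\cg}-2\omega(x,y)(b+\xi),\qquad [e_0,x]=\cD x,\qquad [e_0,b]=2(b+\xi),\\
\widetilde g=\check g-(e^0)^2-\beta^2+\eta^2,\qquad
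\phi x=Jx,\quad \phi b=e_0,\quad\phi e_0=-b,\quad\phi\xi=0,
\end{gathered}
\end{equation}
where $x,y\in\cg$ and the remaining brackets are zero.

\begin{proposition}\label{prop:construct}
If $\cD$ is an admissible derivation of a pseudo-K\"ahler nilpotent Lie algebra $\cg$, then $\tg_{\cD}$ is a $\lie z$-standard Sasaki-Einstein Lie algebra with K\"ahler reduction $\cg$. Every $\lie z$-standard Sasaki-Einstein Lie algebra has this form, up to the sign of $e_0$.
\end{proposition}
\begin{proof}
Since $\omega$ is closed, $\g=\cg\oplus\Span{b,\xi}$ is a central extension of $\cg$, hence a nilpotent Lie algebra. The map $D=\ad e_0$ is a derivation of $\g$, because
\[D(b+\xi)=2(b+\xi),\qquad \omega(\cD x,y)+\omega(x,\cD y)=2\omega(x,y).\]
From~\eqref{eqn:extension} we read $d\eta=2\omega-2e^0\wedge\beta=2\Phi$ and $T=\cg^{1,0}\oplus\C(b-ie_0)$. The space $\cg^{1,0}$ is closed under the new bracket, as $J$ is integrable and $\omega$ has type $(1,1)$; it is preserved by $\ad(b-ie_0)$, as $[\cD,J]=0$. Since $\xi$ is central, \eqref{eqn:T} holds. So the structure is Sasaki and $\lie z$-standard, and Proposition~\ref{prop:einstein} shows that it is Einstein.

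Conversely, replacing $e_0$ with $-e_0$ changes the signs of $b$, $h$ and $\cD$, leaving the Sasaki structure and the reduction untouched. In the Einstein case we can therefore assume $\tau=-1$, $h=2$ and $\cD^s=\id$. Then~\eqref{eqn:structure} gives $d\beta=d\eta$, and together with Lemma~\ref{lemma:structure} this is~\eqref{eqn:extension}.
\end{proof}

\begin{proposition}\label{prop:model}
Up to equivalence, $\tg_{\cD}$ does not depend on the admissible derivation $\cD$.
\end{proposition}
\begin{proof}
The Lie algebra $\g$ is defined without reference to $\cD$. Let $G$ be its simply connected group, and write the Maurer-Cartan form of $G$ as
\[\vartheta=\check\vartheta+\beta_0\,(b+\xi)+\sigma\,\xi,\]
with $\check\vartheta$ taking values in $\cg$. The map $(p,t)\mapsto p\exp(te_0)$ identifies $G\times\R$ with the simply connected group of $\tg_{\cD}$, whose Maurer-Cartan form becomes
\[e^{-tD}\vartheta+dt\,e_0=e^{-t\cD}\check\vartheta+e^{-2t}\beta_0\,(b+\xi)+\sigma\,\xi+dt\,e_0.\]
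Since $\cD-\id$ is skew-symmetric, $e^{-t\cD}$ is $e^{-t}$ times an isometry of $\check g$. The left-invariant structure is thus
\begin{equation}\label{eqn:model}
\eta=e^{-2t}\beta_0+\sigma,\qquad
\widetilde g=e^{-2t}\check g(\check\vartheta,\check\vartheta)-dt^2-e^{-4t}\beta_0^2+\eta^2.
\end{equation}
These tensors do not involve $\cD$, so the identity of $G\times\R$ is the required equivalence.
\end{proof}

\section{Classification up to equivalence}

In this section we prove the main theorem and apply it in low dimensions.

Let $\cg$ be pseudo-K\"ahler of signature $(2p,2q)$. Denote by $\lie u(p,q)$ the skew-symmetric endomorphisms commuting with $J$, and set
\[\cu(p,q)=\lie u(p,q)\oplus\Span{\id},\qquad \lie f=\cu(p,q)\cap\Der\cg.\]
Following \cite{CRS2}, which adapts~\cite{Nikolayevsky}, the \emph{$\cu(p,q)$-Nikolayevsky derivation} is a semisimple element $N$ of $\lie f$ such that
\begin{equation}\label{eqn:nik}
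\Tr(NA)=\Tr A,\qquad A\in\lie f.
\end{equation}
Such an element exists and is unique up to conjugation. This only serves to justify the name: our argument applies to any semisimple $N\in\lie f$ satisfying~\eqref{eqn:nik}.

\begin{theorem}[{\cite[Theorem~4.1]{CRS2}}]\label{thm:main}
For a pseudo-K\"ahler nilpotent Lie algebra $\cg\neq0$, the following are equivalent:
\begin{enumerate}
\item $\cg$ is the K\"ahler reduction of a $\lie z$-standard Sasaki-Einstein Lie algebra;
\item $\cg$ has an admissible derivation;
\item the $\cu(p,q)$-Nikolayevsky derivation $N$ of $\cg$ is nonzero.
\end{enumerate}
In this case, all $\lie z$-standard Sasaki-Einstein Lie algebras with K\"ahler reduction $\cg$ are equivalent.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:construct} shows that 1 and 2 are equivalent, and uniqueness follows from Propositions~\ref{prop:construct} and~\ref{prop:model}.

Every $A\in\lie f$ has $A^s=\frac{\Tr A}{2n}\id$, so 2 holds precisely when some element of $\lie f$ has nonzero trace. If so, $N\neq0$ by~\eqref{eqn:nik}.

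Suppose instead that all elements of $\lie f$ are traceless; in particular, $N$ is skew-symmetric. Let $E_\lambda\subset\cg^\C$ be its eigenspaces, and let $N'$ act on $E_\lambda$ as multiplication by $\overline\lambda$. We have
\[\overline{E_\lambda}=E_{\overline\lambda},\qquad JE_\lambda=E_\lambda,\qquad [E_\lambda,E_\mu]\subset E_{\lambda+\mu},\qquad \check g(E_\lambda,E_\mu)=0\ \text{ if }\lambda+\mu\neq0.\]
These relations say that $N'$ is real, commutes with $J$, is a derivation and is skew-symmetric. Hence $N'\in\lie f$, and
\[\sum_\lambda|\lambda|^2\dim E_\lambda=\Tr(NN')=\Tr N'=0.\]
As $N$ is semisimple, $N=0$.
\end{proof}

\begin{remark}
The hypotheses on $\cg$ are implicit in the statement of \cite[Theorem~4.1]{CRS2}. A K\"ahler reduction is nilpotent by construction. If $\cg=0$, then $N=0$ trivially, but Propositions~\ref{prop:construct} and~\ref{prop:model} still apply and give a single Lie algebra of dimension $3$.
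\end{remark}

The remaining results are not needed for Theorem~\ref{thm:main}. The first strengthens its uniqueness part.

\begin{corollary}\label{cor:manifold}
Two $\lie z$-standard Sasaki-Einstein Lie algebras are equivalent whenever the simply connected groups of their K\"ahler reductions are holomorphically isometric.
\end{corollary}
\begin{proof}
Let $\check G$ be the simply connected group of $\cg$, which is diffeomorphic to $\R^{2n}$, and let $\alpha$ be any primitive of $2\omega$ on $\check G$. In the notation of~\eqref{eqn:model}, $(\beta_0,\sigma)$ is a connection with curvature $(2\omega,0)$ on the principal $\R^2$-bundle $G\to\check G$. By the Poincar\'e lemma, there is a trivialization with fibre coordinates $(y,s)$ in which $\beta_0=dy+\alpha$ and $\sigma=ds$. Then~\eqref{eqn:model} is a structure on $\check G\times\R^3$ that only involves $\check g$ and $\alpha$. Given a holomorphic isometry $f\colon\check G\to\check G'$, choose $\alpha=f^*\alpha'$; then $f\times\id$ is an equivalence.
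\end{proof}

\begin{example}[{\cite[Example~3.9]{CRS2}}]\label{ex:abelian}
On the abelian pseudo-K\"ahler Lie algebra $\C^{p,q}$ of signature $(2p,2q)$, the identity is admissible. If $e^1,\dotsc,e^{2n}$ is a basis of one-forms on $\C^{p,q}$, the extension $\tg_{\id}$ is given by
\[de^0=0,\qquad de^j=e^j\wedge e^0,\qquad d\beta=d\eta=2\omega+2\beta\wedge e^0,\]
and its metric has signature $(2p+1,2q+2)$.
\end{example}

\begin{corollary}\label{cor:seven}
A $\lie z$-standard Sasaki-Einstein Lie algebra which has abelian K\"ahler reduction, or dimension $\leq7$, is equivalent to one of those in Example~\ref{ex:abelian}. The number of equivalence classes in dimensions $3$, $5$, $7$ is respectively $1$, $2$, $3$.
\end{corollary}
\begin{proof}
Proposition~\ref{prop:model} settles the case where $\cg$ is abelian, which includes $\dim\cg\leq2$.

Let $\cg$ be nonabelian of dimension $4$. By \cite[Theorem~1.3]{Salamon}, a nilpotent Lie algebra with a complex structure has a basis $\{\theta^j\}$ of $(1,0)$-forms such that each $d\theta^j$ lies in the ideal generated by $\theta^1,\dotsc,\theta^{j-1}$. Thus
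\[d\theta^1=0,\qquad d\theta^2=\theta^1\wedge(\lambda\overline\theta{}^1+\mu\theta^2+\nu\overline\theta{}^2).\]
If $\theta^1(X)=u$, then $\ad X$ acts on $\cg\cap\ker\theta^1\cong\C$ by $w\mapsto-u(\mu w+\nu\overline w)$. By nilpotency, the real trace and determinant of this map vanish for all $u$. Hence $\mu=\nu=0$, and $\lambda\neq0$.

Among the forms $\theta^j\wedge\overline\theta{}^k$, only $\theta^2\wedge\overline\theta{}^2$ fails to be closed, so $\check g$ has no term in $|\theta^2|^2$. Replacing $\theta^2$ with a linear combination of $\theta^1$ and $\theta^2$, which rescales $\lambda$, we can assume $\check g=\re(\theta^2\overline\theta{}^1)$. The group $\check G$ is $\C^2$ with product $(z_0,w_0)(z,w)=(z_0+z,w_0+w+\lambda\overline z_0z)$, and $\theta^1=dz$, $\theta^2=dw-\lambda\overline z\,dz$. Therefore
\[\check g=\re(dw\,d\overline z)-\re(\overline\lambda z)|dz|^2=\re(dw'\,d\overline z),\qquad w'=w-\tfrac12\overline\lambda z^2.\]
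So $\check G$ is holomorphically isometric to $\C^{1,1}$, and Corollary~\ref{cor:manifold} applies. Finally, the $n+1$ Lie algebras of Example~\ref{ex:abelian} with $p+q=n$ have different signatures.
\end{proof}

\begin{remark}
Corollary~\ref{cor:seven} contains Corollary~4.2, Proposition~4.3 and Theorem~4.4 of~\cite{CRS2}. It also shows that the two continuous families listed in the last of these are equivalent to the extension of $\C^{1,1}$. The flatness of their reductions is known from~\cite{Ovando}.
\end{remark}

\end{document}
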